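\documentclass{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\lp}[2]{\Vert \, #1 \, \Vert_{#2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^3}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[A Short Proof of Global Regularity for $(4+1)$ NLW]
{A Short Proof of Global Regularity and Scattering for Non-Linear Wave
Equations of Yang--Mills Type in $(4+1)$ Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sterbenz's theorem that systems of the form
$\Box\phi=\phi\,\nabla\phi$ in $(4+1)$ dimensions are globally well posed,
and scatter, for data which are small in the scale invariant Besov space
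with one angular derivative. The point is that the whole non-linearity lies
in $L^1(L^2)$. This follows from the classical $L^2(L^\infty)$ Strichartz
estimate, the local energy estimate, and a product inequality at fixed time.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose in this paper is to give an elementary treatment of the scale
invariant Cauchy problem for systems of the form:
\begin{equation}\label{system}
  \Box\phi \ = \ \phi\,\nabla\phi \ , \qquad
  \big(\phi(0),\partial_t\phi(0)\big) \ = \ (f,g) \ ,
\end{equation}
on $(4+1)$ dimensional Minkowski space. Here $\Box=-\partial_t^2+\Delta_x$
and $\nabla=(\partial_t,\nabla_x)$. The unknown $\phi=(\phi^I)$ is vector
valued, and $u\,\nabla v$ stands for an arbitrary constant coefficient
expression $c^{I\alpha}_{JK}u^J\partial_\alpha v^K$. No null structure is
assumed. Up to cubic terms, for which see Remark \ref{cubic_rem}, the
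Yang--Mills equations in the Lorentz gauge are of this type.

For smooth and decaying data, the long time theory of quadratic wave
equations in this dimension goes back to Klainerman \cite{Kl} and
H\"ormander \cite{Ho}. One would like to replace their hypotheses by
smallness in a norm which respects the symmetry:
\begin{equation}\label{scaling}
  \phi(t,x) \ \longmapsto \ \kappa\,\phi(\kappa t,\kappa x) \ .
\end{equation}
In six or more spatial dimensions, Sterbenz \cite{St1} did this in the
critical $\ell^1$ Besov space. In four dimensions the interaction of
parallel waves is much stronger. It can be weakened by a null structure, as
in the work of Krieger--Tataru \cite{KrT} on the Coulomb gauge. For the
general system \eqref{system}, Sterbenz \cite{St2} weakened it by asking
for regularity with respect to the rotations
$\Omega_{ij}=x_i\partial_j-x_j\partial_i$. For any norm $Y$ let us write:
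\begin{equation}\label{omega_norm}
  \lp{h}{Y_\Omega} \ = \ \lp{h}{Y}+\sum_{i<j}\lp{\Omega_{ij}h}{Y} \ ,
\end{equation}
and let us set:
\[
  \cB=\dot B^{1,1}_\Omega\times\dot B^{0,1}_\Omega \ , \qquad
  \cH^s=\dot H^s_\Omega\times\dot H^{s-1}_\Omega \ , \qquad
  u[t]=\big(u(t),\partial_tu(t)\big) \ ,
\]
where $\dot B^{s,1}$ is the Besov space $\dot B^s_{2,1}(\R^4)$. The results
of \cite{St2}, which we reprove, are the following:

\begin{thm}[Global well posedness; {\cite[Theorem 1.1]{St2}}]\label{gwp_thm}
There are constants $0<\epsilon_0,C$, depending only on the coefficients of
\eqref{system}, such that the following hold whenever
$\lp{(f,g)}{\cB}\leqslant\epsilon_0$.
\begin{enumerate}
\item[(i)] The problem \eqref{system} has a global solution $\psi$ with
$\psi[\cdot]\in C(\R;\cB)$ and:
\[
  \sup_t\lp{\psi[t]}{\cB} \ \leqslant \ C\,\lp{(f,g)}{\cB} \ .
\]
In these norms, $\psi$ is a Lipschitz and real analytic function of $(f,g)$.
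\item[(ii)] If also $(f,g)\in\cH^s$ for some $1<s$, then
$\psi[\cdot]\in C(\R;\cH^s)$ and:
\begin{equation}\label{Hs_bound}
  \sup_t\lp{\psi[t]}{\cH^s} \ \leqslant \ C_s\,\lp{(f,g)}{\cH^s} \ .
\end{equation}
\item[(iii)] There is a sequence of smooth data converging to $(f,g)$ in
$\cB$, each of which has a unique smooth global solution $\psi^N$, and:
\begin{equation}\label{approx}
  \lim_{N\to\infty}\ \sup_t\lp{\psi^N[t]-\psi[t]}{\cB} \ = \ 0 \ .
\end{equation}
Moreover, \eqref{approx} holds for every sequence of smooth solutions whose
data converge to $(f,g)$ in $\cB$. Thus $\psi$ is the only limit of
solutions with regularized data.
\end{enumerate}
\end{thm}

\begin{thm}[Scattering; {\cite[Theorem 1.2]{St2}}]\label{scat_thm}
For the solution $\psi$ above, there are solutions of $\Box\psi^\pm=0$ with
data in $\cB$ such that:
\[
  \lim_{t\to\pm\infty}\lp{\psi[t]-\psi^\pm[t]}{\cB} \ = \ 0 \ .
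\]
If $(f,g)\in\cH^s$ with $1<s$, then $\psi^\pm[0]\in\cH^s$ and the
convergence also holds in $\cH^s$.
\end{thm}

The proof in \cite{St2} is micro-local. It iterates in a combination of
$X^{s,b}$ type spaces, Duhamel spaces, and two families of $L^1(L^\infty)$
norms. It uses endpoint, angular, and two--scale Strichartz estimates,
together with decompositions in angle and in distance to the light cone, to
prove some twenty dyadic estimates. We know of no other proof. The later
work of Hong \cite{Hong} on the Maxwell--Klein--Gordon system adopts the
same framework and quotes the bilinear estimate of \cite{St2}.

We show that the Duhamel space alone is enough, and that a single estimate
handles all frequency interactions. The reason is a count of powers of
$r=|x|$. Let $u$ be a unit frequency wave, and measure everything in $L^2$
in time. By the local energy estimate, the $L^2(\Sp)$ norm of
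$u(t,r\,\cdot)$ decays almost like $r^{-1}$. By the Strichartz estimate, its
$L^\infty(\Sp)$ norm is bounded. So for $p$ just above $3$, its $L^p(\Sp)$
norm decays almost like $r^{-2/3}$, and the same goes for $\Omega_{ij}u$.
Now $W^{1,p}(\Sp)$ multiplies $H^1(\Sp)$ into itself, and the local energy
estimate for a second factor $\nabla v$, of any frequency, costs only a
little more than $r^{1/2}$. Since $\frac23>\frac12$, the product
$u\,\nabla v$ is in $L^1(L^2_\Omega)$ with some decay in $r$ to spare. The
spare decay pays for the sum over low output frequencies.

The ingredients of this argument all have a history. Pairing local energy
estimates with the spatial decay that comes from rotations is the method of
Keel--Smith--Sogge \cite{KSS}. Hidano--Jiang--Lee--Wang \cite{HJLW} used it
for radial data just above the scaling regularity, and Zhang--Zhou \cite{ZZ}
recently combined local energy with angular regularity for equations with
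the null condition. Closest to our linear analysis is Rodnianski's appendix
to \cite{StR}, which derives angular Strichartz estimates from the local
energy estimate; see \cite{FW,JWY} for weighted estimates in the same
spirit. The use of $L^2_tL^\infty_rL^p_\omega$ norms together with products
on the sphere is found in Machihara--Nakamura--Nakanishi--Ozawa
\cite{MNNO}. What we add is the scale invariant estimate
\eqref{dyadic_est}, and the observation that it contains the two theorems.

\begin{rem}
The threshold $\epsilon_0$ does not depend on $s$. The constant in
\eqref{Hs_bound}, which is written simply as $C$ in \cite{St2}, has to.
Indeed, take $\Box\phi=\phi\,\partial_t\phi$ and $f=g$, where
$\widehat f\geqslant0$ is a small radial bump whose support is the unit
ball. A bound uniform in $s$ would confine the Fourier support of $\psi$,
and hence of $\Box\psi(0)=f^2$, to that ball.
\end{rem}

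\section{Notation and preliminary setup}

We write $A\lesssim B$ if $A\leqslant CB$, with $C$ depending only on the
system and on any parameters shown as subscripts. In a mixed norm $L^q(Y)$
the outer variable is $t\in\R$. We set $\jb{x}=(1+|x|^2)^{1/2}$ and
$|D|=\sqrt{-\Delta_x}$, with symbol $|\xi|$. We regard $\dot H^1(\R^4)$ as a
subspace of $L^4$.

The letters $\kappa,\lambda,\mu,\nu,N$ denote numbers in $2^{\mathbb{Z}}$.
Fix a smooth non-increasing function $\varphi$ which equals $1$ on $[0,1]$
and $0$ on $[2,\infty)$. Let $P_{\leqslant\lambda}$ be the spatial
multiplier with symbol $\varphi(|\xi|/\lambda)$, and put
$P_\lambda=P_{\leqslant\lambda}-P_{\leqslant\lambda/2}$ and
$u_\lambda=P_\lambda u$. Thus $u_\lambda$ has Fourier support in
$\lambda/2\leqslant|\xi|\leqslant2\lambda$, and
$\lp{h}{\dot B^{s,1}}=\sum_\lambda\lp{h_\lambda}{\dot H^s}$. A function has
\emph{unit frequency} if its spatial Fourier support lies in
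$1/2\leqslant|\xi|\leqslant2$.

We let $\Gamma$ range over the identity and the six fields $\Omega_{ij}$, so
that \eqref{omega_norm} reads $\sum_\Gamma\lp{\Gamma h}{Y}$. Each $\Gamma$
commutes with $\Box$, with radial multipliers, and with \eqref{scaling}, and
does not enlarge Fourier supports. The commutator of $\Gamma$ with a
component of $\nabla$ is either zero or, up to sign, another component.
Finally, $\sum_{i<j}|\Omega_{ij}F|^2=|\nabla_{\Sp}F|^2$ on the unit sphere,
so $L^p_\Omega(\Sp)=W^{1,p}(\Sp)$.

We will use two norms for functions on $\R^4$:
\[
  \lp{h}{\cL} \ = \ \lp{\jb{x}^{-\frac{11}{20}}h}{L^2} \ , \qquad
  \lp{h}{\cM} \ = \ \lp{h}{L^\infty}+\lp{h}{\cL}+\lp{\nabla_xh}{\cL} \ .
\]
The exponent $\frac{11}{20}$ is just a convenient number slightly above
$\frac12$.

\section{Strichartz and Local Energy Estimates}

Besides conservation of energy, we need two classical facts about free
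waves. Neither of them involves angular regularity.

\begin{prop}[Strichartz estimate (see \cite{KT})]
If $h\in L^2(\R^4)$ has unit frequency, then:
\begin{equation}\label{str_est}
  \lp{e^{\pm it|D|}h}{L^2(L^\infty)} \ \lesssim \ \lp{h}{L^2} \ .
\end{equation}
\end{prop}

This is not an endpoint estimate. The frequency localized propagator has a
kernel of size $O(\jb{t}^{-3/2})$, which is integrable in time, so
\eqref{str_est} follows from $TT^*$ and Young's inequality.

\begin{prop}[Local energy estimate]
For every $h\in L^2(\R^4)$:
\begin{equation}\label{le_est}
  \lp{e^{\pm it|D|}h}{L^2(\cL)} \ \lesssim \ \lp{h}{L^2} \ .
\end{equation}
\end{prop}

\begin{proof}[proof of estimate \eqref{le_est}]
We recall the standard Plancherel argument (compare \cite{KPV}). After
splitting $h$ into eight pieces and using symmetry, we may assume that
$\xi_1\geqslant|\xi|/2$ on the support of $\widehat h$. Write $x=(x_1,x')$.
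In the Fourier integral for $e^{\pm it|D|}h$, replace the variable $\xi_1$
by $\tau=|\xi|$, noting that
$\partial\tau/\partial\xi_1=\xi_1/|\xi|\in[\frac12,1]$. Plancherel's theorem
in $(t,x')$ then gives, for each $x_1$:
\[
  \iint|e^{\pm it|D|}h(x_1,x')|^2\,dx'dt \ \lesssim \
  \int|\widehat h(\xi)|^2\,\frac{|\xi|}{\xi_1}\,d\xi \ \lesssim \
  \lp{h}{L^2}^2 \ .
\]
Hence the integral of $|e^{\pm it|D|}h|^2$ over
$\R\times\{|x|\leqslant R\}$ is $\lesssim R\lp{h}{L^2}^2$. Multiply by
$R^{-11/10}$ and sum over dyadic $R\geqslant1$.
\end{proof}

\section{Function Spaces and Scattering}

We write the solution of the linear Cauchy problem as
$u=W(f,g)+\Box^{-1}F$, where:
\begin{align}
  W(f,g)(t) \ &= \ \cos(t|D|)f+|D|^{-1}\sin(t|D|)g \ , \notag\\
  \Box^{-1}F(t) \ &= \ -\int_0^t|D|^{-1}\sin\big((t-t')|D|\big)F(t')\,dt'
  \ . \label{duhamel}
\end{align}
Let $E$ be the Banach space of all such $u$ with finite norm:
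\[
  \lp{u}{E} \ = \ \lp{f}{\dot H^1}+\lp{g}{L^2}+\lp{F}{L^1(L^2)} \ .
\]
By the energy inequality, $u[t]$ is then continuous in $\dot H^1\times L^2$,
with norm $\lesssim\lp{u}{E}$. For $u\in E$ and $1<s$ we define:
\[
  \lp{u}{X} \ = \ \sum_\lambda\lp{u_\lambda}{E_\Omega} \ , \qquad
  \lp{u}{X^s}^2 \ = \ \sum_\lambda\lambda^{2(s-1)}
  \lp{u_\lambda}{E_\Omega}^2 \ .
\]
The solution will be constructed in the Banach space $X\subseteq E$. Note
that $\lp{W(f,g)}{X}=\lp{(f,g)}{\cB}$. The operators $P_{\leqslant\lambda}$
have norm at most one on $X$. They tend strongly to the identity as
$\lambda\to\infty$, and to zero as $\lambda\to0$.

\begin{lem}[Space--time bounds in $E_\Omega$]\label{transfer_lem}
If $u,v\in E_\Omega$ and $u$ has unit frequency, then:
\begin{equation}\label{transfer_est}
  \lp{u}{L^2(\cM_\Omega)} \ \lesssim \ \lp{u}{E_\Omega} \ , \qquad
  \lp{\nabla v}{L^2(\cL_\Omega)} \ \lesssim \ \lp{v}{E_\Omega} \ .
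\end{equation}
\end{lem}

\begin{proof}[proof of estimates \eqref{transfer_est}]
Each component of $\nabla v$ is a sum of two terms:
\[
  e^{\pm it|D|}h_\pm+\int_0^te^{\pm it|D|}H_\pm(t')\,dt' \ , \qquad
  \lp{h_\pm}{L^2}+\lp{H_\pm}{L^1(L^2)} \ \lesssim \ \lp{v}{E} \ .
\]
Take the spatial norm inside the integral, extend the integral to all
$t'\in\R$, and use Minkowski's inequality. By \eqref{le_est} this gives
$\lp{\nabla v}{L^2(\cL)}\lesssim\lp{v}{E}$. At unit frequency $u$ itself has
such a representation, with $h_\pm,H_\pm$ of unit frequency. So
\eqref{str_est} and \eqref{le_est} give $\lp{u}{L^2(\cM)}\lesssim\lp{u}{E}$.
Now apply these two bounds to $\Gamma u$ and $\Gamma v$, and commute
$\Gamma$ with $\nabla$.
\end{proof}

\begin{lem}[Continuity and scattering in $X$]\label{scat_lem}
If $u\in X$, then $u[\cdot]\in C(\R;\cB)$ and
$\sup_t\lp{u[t]}{\cB}\lesssim\lp{u}{X}$. There are free waves $u^\pm$ with
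data in $\cB$ such that $\lp{u[t]-u^\pm[t]}{\cB}\to0$ as $t\to\pm\infty$. If
also $\lp{u}{X^s}<\infty$, then the same statements hold with $\cH^s$ and
$X^s$ in place of $\cB$ and $X$, for the same $u^\pm$, and with a constant
depending on $s$.
\end{lem}

\begin{proof}[proof of Lemma \ref{scat_lem}]
Define $u^\pm$ by changing the upper limit in \eqref{duhamel} to
$\pm\infty$. In $\dot H^1\times L^2$, both $\Gamma u_\lambda[t]$ and
$\Gamma u^\pm_\lambda[t]$ are continuous and of size
$\lesssim\lp{u_\lambda}{E_\Omega}$. Their difference has size:
\[
  \lesssim \ \Big|\int_t^{\pm\infty}
  \lp{\Box\Gamma u_\lambda(t')}{L^2}\,dt'\Big| \ ,
\]
which tends to zero as $t\to\pm\infty$. Now sum over $\lambda$, either in
$\ell^1$ or in $\ell^2$ with weight $\lambda^{s-1}$, and use dominated
convergence.
\end{proof}

\section{A Product Estimate of Sobolev Type}

The next lemma is the one place where we profit from angular regularity.

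\begin{lem}[Weighted product estimate]
For smooth functions $w,z$ on $\R^4$:
\begin{equation}\label{prod_est}
  \lp{\jb{x}^{\frac1{20}}\,wz}{L^2_\Omega} \ \lesssim \
  \lp{w}{\cM_\Omega}\,\lp{z}{\cL_\Omega} \ .
\end{equation}
\end{lem}

\begin{proof}[proof of estimate \eqref{prod_est}]
For a smooth function $h$ on $\R^4$, write $h(r)$ for the function
$\omega\mapsto h(r\omega)$ on $\Sp$. When $1\leqslant r$, the one
dimensional Sobolev inequality on $[r,r+1]$ gives:
\[
  \lp{h(r)}{L^2(\Sp)}^2 \ \lesssim \
  \int_r^{r+1}\!\!\int_{\Sp}\big(|h|^2+|\nabla_xh|^2\big)(\rho\omega)\,
  d\omega\,d\rho \ \lesssim \ r^{-3+\frac{11}{10}}\,\lp{h}{\cM}^2 \ .
\]
When $r\leqslant1$ the left side is $\lesssim\lp{h}{L^\infty}^2$. Fix
$p=\frac{19}{6}>3$. For every $r$ we obtain:
\begin{equation}\label{decay_est}
  \lp{h(r)}{L^p(\Sp)} \ \leqslant \
  \lp{h}{L^\infty}^{1-\frac2p}\,\lp{h(r)}{L^2(\Sp)}^{\frac2p}
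  \ \lesssim \ \jb{r}^{-\frac{19}{10p}}\lp{h}{\cM} \ = \
  \jb{r}^{-\frac35}\lp{h}{\cM} \ .
\end{equation}
Next, on $\Sp$ we have the Sobolev embeddings $W^{1,p}\subseteq L^\infty$
and $H^1\subseteq L^6$. Together with the Leibniz rule, they show that for
functions $F,G$ on the sphere:
\[
  \lp{FG}{L^2_\Omega} \ \lesssim \
  \lp{F}{L^\infty}\lp{G}{L^2_\Omega}+\lp{F}{L^3_\Omega}\lp{G}{L^6}
  \ \lesssim \ \lp{F}{L^p_\Omega}\lp{G}{L^2_\Omega} \ .
\]
Take $F=w(r)$ and $G=z(r)$, and use \eqref{decay_est} with $h=\Gamma w$.
Since $\frac1{20}-\frac35=-\frac{11}{20}$, the result is:
\[
  \jb{r}^{\frac1{20}}\,\lp{(wz)(r)}{L^2_\Omega(\Sp)} \ \lesssim \
  \lp{w}{\cM_\Omega}\ \jb{r}^{-\frac{11}{20}}\,\lp{z(r)}{L^2_\Omega(\Sp)} \ .
\]
Square this and integrate against $r^3dr$.
\end{proof}

\section{Frequency Decomposition of the Nonlinearity}

We can now prove the only non-linear estimate that we need.

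\begin{thm}[The bilinear estimate]\label{bilin_thm}
There is a constant $0<K$ such that for all $u,v\in X$:
\begin{equation}\label{bilin_est}
  \lp{\Box^{-1}(u\,\nabla v)}{X} \ \leqslant \ K\,\lp{u}{X}\lp{v}{X} \ .
\end{equation}
\end{thm}

We have $u\,\nabla v=\sum_{\mu,\lambda}u_\mu\nabla v_\lambda$. The series
converges absolutely in $L^\infty(L^{4/3})$, because
$\dot H^1\subseteq L^4$. Therefore it is enough to show that, for all $\mu$
and $\lambda$:
\begin{equation}\label{dyadic_est}
  \sum_\nu\lp{P_\nu(u_\mu\nabla v_\lambda)}{L^1(L^2_\Omega)} \ \lesssim \
  \lp{u_\mu}{E_\Omega}\lp{v_\lambda}{E_\Omega} \ .
\end{equation}

\begin{proof}[proof of estimate \eqref{dyadic_est}]
Both sides are unchanged when \eqref{scaling} is applied to $u_\mu$ and
$v_\lambda$. So we may take $\mu=1$, with $\lambda$ arbitrary. Let
$G=u_1\nabla v_\lambda$. Using \eqref{prod_est}, the Cauchy--Schwarz
inequality in time, and \eqref{transfer_est}, we find:
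\begin{equation}\label{G_est}
  A \ := \ \lp{\jb{x}^{\frac1{20}}G}{L^1(L^2_\Omega)} \ \lesssim \
  \lp{u_1}{L^2(\cM_\Omega)}\lp{\nabla v_\lambda}{L^2(\cL_\Omega)}
  \ \lesssim \ \lp{u_1}{E_\Omega}\lp{v_\lambda}{E_\Omega} \ .
\end{equation}
The Fourier support of $G$ lies in
$\lambda/2-2\leqslant|\xi|\leqslant2\lambda+2$. Hence $P_\nu G\neq0$ for
only $O(1)$ values of $\nu>1$, and each of these contributes at most $A$ to
\eqref{dyadic_est}. For $\nu\leqslant1$ we use that
$\jb{x}^{-1/20}\in L^{100}(\R^4)$. With $\frac1q=\frac12+\frac1{100}$, the
inequalities of Bernstein and H\"older give:
\[
  \lp{P_\nu G}{L^1(L^2_\Omega)} \ \lesssim \
  \nu^{\frac1{25}}\,\lp{G}{L^1(L^q_\Omega)} \ \lesssim \
  \nu^{\frac1{25}}A \ .
\]
The sum of these terms is also $\lesssim A$.
\end{proof}

\section{Inductive Construction of the Solution}

It remains to deduce the two theorems from \eqref{bilin_est}. We expand the
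solution in a power series, as in Bejenaru--Tao \cite{BT}. Higher regularity
can then be read off from the Fourier supports of the terms, a kind of
bookkeeping which is familiar from work on norm inflation (see \cite{Ki}).

\begin{proof}[proof of Theorem \ref{gwp_thm}\,\textup{(i)}]
Set $\epsilon_0=1/(16K)$. For later use we allow all data with
$\lp{(f,g)}{\cB}\leqslant2\epsilon_0$. Write $W=W(f,g)$ and define:
\begin{equation}\label{recursion}
  T_1(W) \ = \ W \ , \qquad
  T_n(W) \ = \ \sum_{j=1}^{n-1}\Box^{-1}
  \big(T_j(W)\,\nabla T_{n-j}(W)\big) \ .
\end{equation}
When fully expanded, $T_n$ has one term for each bracketing of $n$ factors,
and there are at most $4^{n-1}$ of these. So by \eqref{bilin_est}, $T_n$ is
the restriction to the diagonal of an $n$-linear map on $X$ of norm at most
$(4K)^{n-1}$. If $W$ and $W'$ have norm at most $2\epsilon_0=1/(8K)$, it
follows that:
\begin{equation}\label{Tn_est}
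  \lp{T_n(W)-T_n(W')}{X} \ \leqslant \ n\,2^{1-n}\,\lp{W-W'}{X} \ .
\end{equation}
Therefore the power series:
\[
  \psi \ = \ \Psi(f,g) \ = \ \sum_{n\geqslant1}T_n(W) \ ,
\]
converges absolutely and uniformly in $X$. The map $\Psi$ is real analytic,
vanishes at zero, and has Lipschitz constant at most $\sum n2^{1-n}=4$.
Summing \eqref{recursion} gives $\psi=W+\Box^{-1}(\psi\,\nabla\psi)$, so
$\psi$ solves \eqref{system}. Lemma \ref{scat_lem} completes the proof.
\end{proof}

\begin{proof}[proof of Theorem \ref{gwp_thm}\,\textup{(ii)} and Theorem
\ref{scat_thm}]
By Lemma \ref{scat_lem}, we only have to show that
$\lp{\psi}{X^s}\lesssim_s\lp{(f,g)}{\cH^s}$. We telescope in $X$:
\[
  T_n(W) \ = \ \sum_\lambda\Big(T_n(P_{\leqslant\lambda}W)
  -T_n(P_{\leqslant\lambda/2}W)\Big) \ .
\]
By \eqref{Tn_est}, the term with index $\lambda$ has $X$ norm at most
$n2^{1-n}\lp{W_\lambda}{X}$. Its spatial Fourier support lies in
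$|\xi|\leqslant2n\lambda$, because supports add under products and are not
enlarged by $\nabla$ or $\Box^{-1}$. So $P_\nu$ annihilates it unless
$\nu\leqslant4n\lambda$, and:
\[
  \nu^{s-1}\lp{P_\nu T_n(W)}{E_\Omega} \ \leqslant \ n\,2^{1-n}
  \sum_{\lambda\ :\ \nu\leqslant4n\lambda}
  \Big(\frac\nu\lambda\Big)^{s-1}\lambda^{s-1}\lp{W_\lambda}{X} \ .
\]
The sequence $\lambda^{s-1}\lp{W_\lambda}{X}$ has $\ell^2$ norm
$\lesssim_s\lp{(f,g)}{\cH^s}$. Since $1<s$, we also have
$\sum_{\kappa\leqslant4n}\kappa^{s-1}\lesssim_sn^{s-1}$. Young's inequality
for sequences now yields:
\[
  \lp{\psi}{X^s} \ \leqslant \ \sum_n\lp{T_n(W)}{X^s} \ \lesssim_s \
  \sum_nn^s\,2^{-n}\,\lp{(f,g)}{\cH^s} \ \lesssim_s \ \lp{(f,g)}{\cH^s} \ .
  \qedhere
\]
\end{proof}

\begin{proof}[proof of Theorem \ref{gwp_thm}\,\textup{(iii)}]
The data $P_{\leqslant N}(f,g)$ are smooth and belong to every $\cH^s$ with
$1<s$. They converge to $(f,g)$ in $\cB$, and have no larger norm. Let
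$\psi^N=\Psi(P_{\leqslant N}(f,g))$. By part (ii) and Sobolev embedding, all
spatial derivatives of $\psi^N$ and $\partial_t\psi^N$ are continuous. The
equation then shows that $\psi^N$ is smooth. The limit \eqref{approx}
follows from the continuity of $\Psi$.

Both uniqueness assertions follow from the continuity of $\Psi$ and this
claim: \emph{if $\phi$ is a smooth solution whose data satisfy
$\lp{(f,g)}{\cB}\leqslant2\epsilon_0$, then $\phi=\Psi(f,g)$.} The proof is
the classical energy argument on cones. With $\psi^N$ as above, the
difference $w=\psi^N-\phi$ is smooth and solves:
\[
  \Box w \ = \ \phi\,\nabla w+w\,\nabla\phi+w\,\nabla w \ .
\]
Fix $1<R$. For $0\leqslant t\leqslant R-1$, let $D_t=\{|x|<R-t\}$ and:
\[
  e(t) \ = \ \lp{w(t)}{H^3(D_t)}^2+\lp{\nabla w(t)}{H^3(D_t)}^2 \ .
\]
The energy flux through the side of the cone has a favorable sign, and
$H^3(D_t)$ is an algebra, uniformly for these $t$. Hence:
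\begin{equation}\label{cone_est}
  e' \ \lesssim \ e+e^{\frac12}\lp{\Box w}{H^3(D_t)} \
  \lesssim_{\phi,R} \ e+e^{\frac32} \ ,
\end{equation}
with constants independent of $N$. The pair $(f,g)$ is smooth and lies in
$L^4\times L^2$, and $P_{\leqslant N}$ is convolution with a Schwartz
approximate identity. So $P_{\leqslant N}(f,g)\to(f,g)$ locally uniformly
with all derivatives, and $e(0)\to0$ as $N\to\infty$. By \eqref{cone_est}
and Gr\"onwall's inequality, applied as long as $e\leqslant1$, we get
$e\to0$ uniformly on $[0,R-1]$. On the other hand,
$\psi^N(t)\to\Psi(f,g)(t)$ in $L^4$. Thus $\phi(t)=\Psi(f,g)(t)$ on $D_t$.
Letting $R\to\infty$, and arguing in the same way for $t\leqslant0$, proves
the claim.
\end{proof}

\begin{rem}\label{cubic_rem}
The cubic terms of the Yang--Mills equations are not part of Theorem
\ref{gwp_thm}, but the same argument covers them. Consider
$u_\kappa v_\mu z_\lambda$ with $\kappa\leqslant\mu\leqslant\lambda$, and
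rescale so that $\mu=1$. By Bernstein's inequality, $\Gamma u_\kappa$ and
$\nabla_x\Gamma u_\kappa$ are pointwise $\lesssim\lp{u_\kappa}{E_\Omega}$.
Lemma \ref{transfer_lem} and its proof then give:
\[
  \lp{u_\kappa v_1}{L^2(\cM_\Omega)} \lesssim
  \lp{u_\kappa}{E_\Omega}\lp{v_1}{E_\Omega} \ , \qquad
  \lp{z_\lambda}{L^2(\cL_\Omega)} \lesssim
  \lambda^{-1}\lp{z_\lambda}{E_\Omega} \ .
\]
As $1\leqslant\lambda$, the proof of \eqref{dyadic_est} applies to
$G=(u_\kappa v_1)z_\lambda$, and shows that
$\lp{\Box^{-1}(uvz)}{X}\lesssim\lp{u}{X}\lp{v}{X}\lp{z}{X}$. One now adds
the trilinear terms to \eqref{recursion} and a term $e^2$ to
\eqref{cone_est}. The number of terms in $T_n$ still grows only
exponentially, so both theorems persist with a smaller $\epsilon_0$.
\end{rem}

\end{document}
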